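# De la Vallée Poussin wavelets for arbitrary integer dilations, and minimal Meyer wavelet bases in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergmann and Prestin constructed multivariate periodic wavelets of de la Vallée Poussin type. Their scaling functions depend on all later dilation matrices, except for special families, and they left localization open. We give an orthonormal construction for every sequence of integer dilations, in every dimension, that uses no later matrix. For uniformly expansive sequences from a finite set we need only finitely many profiles. We then obtain uniform almost exponential localization, a Schauder basis of $C(\mathbb T^d)$, and a number of frequencies within a factor $1+\varepsilon$ of the minimum. We also show that expansiveness cannot be dropped. As a corollary, every expansive integer matrix $A$ admits a Meyer wavelet basis with one scaling function and $|\det A|-1$ wavelets. Bownik stated this problem as open for $d\ge3$.

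## 1. Introduction

### Setting

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $e(t)=\exp(2\pi it)$. Let $M_0$ be a nonsingular integer $d\times d$ matrix, and let $J_1,J_2,\dots$ be integer matrices with $|\det J_n|\ge2$. Put
$$M_n=J_nM_{n-1},\qquad m_n=|\det M_n|,\qquad \Gamma_n=M_n^\top\mathbb Z^d,\qquad \mathcal P_n=M_n^{-1}\mathbb Z^d/\mathbb Z^d .$$
A compactly supported function $b$ on $\mathbb R^d$, called a *profile*, defines the trigonometric polynomial
$$[b]_n(u)=m_n^{-1/2}\sum_{k\in\mathbb Z^d}b(M_n^{-\top}k)\,e(k\cdot u).$$
Given profiles $b_n$, let $V_n$ be the span of the $\mathcal P_n$-translates of $\varphi_n=[b_n]_n$. By the discrete Fourier transform, $V_n$ consists of the functions with Fourier coefficients $a(k)b_n(M_n^{-\top}k)$, where $a$ is $\Gamma_n$-periodic. The spaces form a *multiresolution analysis* (MRA) if $\dim V_n=m_n$, $V_n\subset V_{n+1}$, and their union is dense in $L^2(\mathbb T^d)$.

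### Previous results

Bergmann and Prestin [1] use the operator
$$\Phi_J(f_1,f_2)(\xi)=\Big(\sum_{z\in\mathbb Z^d}f_1(\xi+J^\top z)\Big)f_2(J^{-\top}\xi).$$
They take a window $g\ge0$, positive on $[-\frac12,\frac12)^d$, with $\sum_z g(\cdot+z)=1$. For a finite sequence $J_1,\dots,J_n$ they set $b_n=g$ and $b_l=\Phi_{J_{l+1}}(g,b_{l+1})$. Their Theorems 4.3 and 4.6 give nested spaces and smooth profiles, and wavelets when all $|\det J_l|=2$.

In general $b_l$ depends on every later matrix. Their Theorem 5.4 reduces the dependence to $J_{l+1}$ when $d=2$, $g$ is a tensor product supported in $[-\frac12-\frac1{14},\frac12+\frac1{14}]^2$, and all matrices are among
$$J_X=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad J_Y=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad J_D=\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$
Their Lemma 5.5 treats the analogous matrices for $d>2$, with a restriction on consecutive ones. Localization is left for future research.

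Derevianko, Myroniuk and Prestin [7] later obtained an orthogonal trigonometric Schauder basis of $C(\mathbb T^2)$ from a sequence of rotation matrices. Cotronei, Rossini, Sauer and Volontè [5] construct orthogonal filters for general dilations and study jointly expanding families. They obtain scaling functions for matrices that are similar over $\mathbb Z$ to diagonal ones.

A constant sequence $J_n=A$ with a constant profile corresponds to *Meyer wavelets* on $\mathbb R^d$, that is, orthonormal wavelets with Fourier transforms in $C_c^\infty$. Here $A$ is an expansive integer matrix: all its eigenvalues have modulus greater than 1.

- Bownik [2] constructed wavelets of any finite regularity for every such $A$.
- Bownik and Speegle [4] constructed $|\det A|-1$ Meyer wavelets for every such $A$ when $d=2$. They also treated strictly expansive matrices; see [3, §6].
- Bownik [3] constructed Meyer wavelets in all dimensions, even for rational $A$, from an MRA with possibly many scaling functions. He states that characterizing the dilations that admit the minimal number of generators "remains open in dimensions $\ge3$ for integer dilations" [3, §1].

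### New results

Write $\mathcal G^\sigma$ for the Gevrey class of smooth functions that satisfy $|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^{\sigma}$ on each compact set. Fix any $\kappa\in(0,1)$.

**Theorem 1 (all sequences).** To each initial segment $(M_0,\dots,M_n)$ one can assign a profile $b_n$ so that the following holds for every infinite sequence.

(a) The profile $b_n:\mathbb R^d\to[0,1]$ is even, lies in $\mathcal G^{1/\kappa}$, and equals 1 near 0. The functions $g_n=b_n^2$ satisfy
$$\sum_{z\in\mathbb Z^d} g_n(\cdot+z)=1,\qquad \Phi_{J_{n+1}}(g_n,g_{n+1})=g_n .$$
The $\mathcal P_n$-translates of $\varphi_n$ are orthonormal, and $V_n\subset V_{n+1}$.

(b) There are $|\det J_{n+1}|-1$ profiles $w_{n,i}\in\mathcal G^{1/\kappa}$, vanishing near 0 and determined by $b_n,b_{n+1},J_{n+1}$, such that the $\psi_{n,i}=[w_{n,i}]_n$ are real and their $\mathcal P_n$-translates form an orthonormal basis of $V_{n+1}\ominus V_n$.

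(c) If $\bigcap_n\Gamma_n=\{0\}$, the $V_n$ form an MRA. Otherwise no MRA exists for the sequence.

Thus the windows $g_n$ are reproduced exactly by the recursion of [1] with level-dependent windows, at whatever level it is started.

Let $\mathcal J$ be a finite set of integer matrices with $|\det J|\ge 2$. Call a sequence *$(\mathcal J,N)$-expansive* if all $J_n\in\mathcal J$ and
$$\|(J_{n+N}\cdots J_{n+1})^{-1}\|\le\tfrac12\qquad(n\ge0).\tag{1}$$
The individual matrices need not be expansive. If the inverses of the matrices in $\mathcal J$ have joint spectral radius less than 1, all sequences from $\mathcal J$ satisfy (1) with one $N$. An example is any finite set of parabolic shears $\left(\begin{smallmatrix}4&k\\0&2\end{smallmatrix}\right)$.

**Theorem 2 (uniform version).** Given $\mathcal J,N,\kappa$ and $\varepsilon>0$, there are an integer $L$ and a rule that determines $b_n$ from the word $(J_{n+1},\dots,J_{n+L})$ alone, with the following properties. For every $M_0$ and every $(\mathcal J,N)$-expansive sequence, (a) and (b) hold and the $V_n$ form an MRA. Moreover, with $C,c>0$ depending only on $\mathcal J,N,\kappa,\varepsilon$:

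(d) Writing $d_n(u)=\min_{l\in\mathbb Z^d}|M_n(u+l)|$, we have
$$|\varphi_n(u)|,\ |\psi_{n,i}(u)|\le C\,m_n^{1/2}\exp(-c\,d_n(u)^\kappa).$$

(e) The translates of $\varphi_0$ and of the $\psi_{n,i}$, ordered by level, form a Schauder basis of $C(\mathbb T^d)$ and of $L^p(\mathbb T^d)$, $1\le p<\infty$, with basis constant at most $C$. The orthogonal projection $P_n$ onto $V_n$ satisfies $\|f-P_nf\|_p\le C\|f-f_0\|_p$ for $1\le p\le\infty$ and every $f_0$ with frequencies in $\{k:|M_n^{-\top}k|\le c\}$.

(f) For all large $n$, at most $(1+\varepsilon)m_n$ frequencies occur in $V_n$.

The same holds for a second rule, which determines $b_n$ from the past word $(J_{n-L+1},\dots,J_n)$ alone. Here $J_k=2I$ for $k\le0$.

**Corollary 3.** Let $A$ be an expansive integer $d\times d$ matrix. Then $L^2(\mathbb R^d)$ has an MRA for $A$ with one orthonormal scaling function $\varphi$ and associated wavelets $\psi_1,\dots,\psi_{|\det A|-1}$, all real and with Fourier transforms in $C_c^\infty\cap\mathcal G^{1/\kappa}$. In particular, the functions
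$$|\det A|^{j/2}\psi_i(A^j\cdot-k),\qquad j\in\mathbb Z,\ k\in\mathbb Z^d,\ 1\le i<|\det A|,$$
form an orthonormal basis of $L^2(\mathbb R^d)$.

**Theorem 4 (sharpness).**

(i) Let $\Sigma\subset\mathcal J^{\mathbb N}$ be closed and shift-invariant, for example $\Sigma=\mathcal J^{\mathbb N}$. Suppose that each sequence in $\Sigma$, with $M_0=I$, has an MRA whose profiles are supported in a common bounded set. Then there is an $N$ such that all sequences in $\Sigma$ are $(\mathcal J,N)$-expansive.

(ii) Let $J_X^+=\left(\begin{smallmatrix}2&0\\1&1\end{smallmatrix}\right)$, one of the shears in [1]. There is a sequence in $\{J_X,J_Y,J_X^+\}$ with $M_n^{-1}\to0$ for which no profiles giving nested spaces satisfy, for a fixed $R$ and all $n$,
$$\operatorname{supp}b_n\subset[-R,R]^2,\qquad |b_n(\xi)-b_n(\xi')|\le R|\xi-\xi'|_\infty,\qquad \sum_z|b_n(\cdot+z)|^2\ge R^{-2}.\tag{2}$$

By (i), Theorem 2 covers every closed shift-invariant family on which any construction with bounded profile supports gives MRAs. By (ii), Theorem 1 cannot hold with uniform bounds for all sequences.

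Our windows are constructed rather than prescribed, and need not be positive on the whole unit cube. We do not optimize $L$. For non-expansive sequences in $\{J_X,J_Y,J_D\}$, Theorem 1 removes the dependence on $J_{n+1}$ in [1], but allows dependence on earlier matrices.

**Idea of the proof.** Choose a height function $r$ on frequency space. Selecting the lowest point of each coset of $\Gamma_n$ gives nested spaces with discontinuous profiles. We instead give positive weights to all nearly lowest points. Nesting requires the ratio of two weights to be independent of $n$, so we take it to be $\exp(-\int\rho^{-q})$, integrated between the two heights. Here $\rho$ is a smoothed density of the heights of all competing points. There are boundedly many competitors, so $\rho$ has a zero in every interval of a fixed small length. The integral diverges at these zeros, and this makes the weights vanish smoothly.

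## 2. A flatness lemma

We use the following standard facts for $\sigma>1$. The class $\mathcal G^\sigma$ contains cutoff functions and is closed under products and composition. A compactly supported $\mathcal G^\sigma$ function has Fourier transform $O(\exp(-c|v|^{1/\sigma}))$ for some $c>0$; see [10]. The implicit function theorem holds in $\mathcal G^\sigma$ [9].

Fix $\sigma\in(1,1/\kappa)$ and an integer $q\ge2$ so large that
$$q/\sigma<q-1,\qquad \sigma+\frac1{q-1}\le\frac1\kappa .$$
We use the conventions $0^{-q}=\infty$ and $\exp(-\infty)=0$.

**Lemma 5.** Let $O\subset\mathbb R^d$ be open and let $f\in\mathcal G^\sigma(O\times\mathbb R)$ be nonnegative. Put $I(x)=\int_0^1f(x,v)^{-q}\,dv$. Then $U=\exp(-I)$ lies in $\mathcal G^{1/\kappa}(O)$.

*Proof.* Work on a closed ball in $O$. Let $C_0\ge1$ be a Lipschitz constant of $f$ for $x$ in this ball and $0\le v\le1$. The function $\zeta(x)=\min(1,\min_{0\le v\le1}f(x,v))$ is Lipschitz.

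If $\zeta(x)=0$, then $f(x,v)\le C_0|v-v_0|$ for some $v_0\in[0,1]$, so $U(x)=0$. If $0<\zeta(x)<1$, then $f(x,\cdot)\le2\zeta$ on a subinterval of $[0,1]$ of length $\zeta/(2C_0)$. Hence, for some $c>0$,
$$I\ge c\,\zeta^{1-q}-c\qquad\text{on }\{\zeta>0\}.\tag{3}$$

Let $D$ be the derivative in a unit direction. Suppose that $|D^iu|\le AB^i\,i!^\sigma$ at a point, for all $i\ge1$. Faà di Bruno's formula reads
$$\frac{D^k(\Theta\circ u)}{k!}=\sum_{l=1}^k\frac{\Theta^{(l)}(u)}{l!}\sum_{\substack{k_1+\dots+k_l=k\\k_i\ge1}}\ \prod_{i=1}^l\frac{D^{k_i}u}{k_i!}.$$
It has $2^{k-1}$ terms, and $l!\prod k_i!\le k!$ in each. Therefore
$$|D^k(\Theta\circ u)|\le(2B)^kk!^\sigma\max_{1\le l\le k}\frac{|\Theta^{(l)}(u)|\,A^l}{l!^\sigma}.\tag{4}$$

On $\{\zeta>0\}$ apply (4) to $u=f(\cdot,v)$ and $\Theta(y)=y^{-q}$. Here $|\Theta^{(l)}(u)|\le l!\,(2/\zeta)^{q+l}$. Integrating in $v$ gives
$$|D^kI|\le(2/\zeta)^q(C/\zeta)^kk!^\sigma .$$
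Next apply (4) to $u=I$ and $\Theta(y)=\exp(-y)$, using $A^l/l!^\sigma\le\exp(\sigma A^{1/\sigma})$. By (3) and $q/\sigma<q-1$,
$$|D^kU|\le(2C/\zeta)^kk!^\sigma\exp\!\big(-I+\sigma(2/\zeta)^{q/\sigma}\big)\le C_1^{k+1}k!^\sigma\,\zeta^{-k}\exp\!\big(-\tfrac c2\zeta^{1-q}\big).\tag{5}$$
By polarization, mixed derivatives satisfy the same bound with an extra factor $k^k/k!\le\exp(k)$.

In particular, each derivative of $U$ on $\{\zeta>0\}$ is $O(\zeta^2)$. Since $\zeta$ is Lipschitz, the extension of this derivative by zero is differentiable, with zero differential, at every point of $\{\zeta=0\}$. By induction $U$ is smooth. Finally,
$$\sup_{y>0}y^k\exp(-\tfrac c2y^{q-1})\le C_2^k\,k!^{1/(q-1)},$$
so (5) gives the Gevrey bound of order $\sigma+1/(q-1)$. ∎

## 3. The construction

Fix $h\in\mathcal G^\sigma(\mathbb R)$ with $0\le h\le1$, $h=1$ on $[-\frac12,\frac12]$, and $\operatorname{supp}h\subset(-1,1)$. Put $h(-\infty)=0$. All lattices have full rank. The construction takes three data:

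- a *gauge*, meaning an even continuous function $r:\mathbb R^d\to[-\infty,\infty)$ that is finite and $\mathcal G^\sigma$ away from 0, with $r(0)=-\infty$ and $r(x)\to\infty$ as $|x|\to\infty$;
- lattices $\Lambda_j$, $j\in\mathbb Z$;
- a number $\eta\in(0,1]$.

The sets $E_t=\{r\le t\}$ are compact. Define
$$K_j=\max_x\#\big((x+\Lambda_j)\cap E_{j+2}\big),\qquad\delta_j=\frac{\eta}{10K_j},$$
$$\rho(x,t)=\sum_{j\in\mathbb Z}h(t-j)\sum_{\lambda\in\Lambda_j}h\Big(\frac{r(x+\lambda)-t}{\delta_j}\Big).\tag{6}$$
A nonzero term has $|t-j|<1$ and $x+\lambda\in E_{j+2}$, so the sum is locally finite. Each term vanishes near the points $(x,t)$ with $x+\lambda=0$. Hence $\rho\in\mathcal G^\sigma(\mathbb R^d\times\mathbb R)$. It is nonnegative and even in $x$.

**(P1)** $\rho(x,r(x))\ge1$ for $x\ne0$.

Indeed, take $\lambda=0$ and an integer $j$ nearest to $r(x)$.

**(P2)** $\int_s^{s+\eta}\rho(x,t)^{-q}\,dt=\infty$ for all $x\in\mathbb R^d$ and $s\in\mathbb R$.

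At most three indices $j$ contribute on $[s,s+\eta]$. For fixed $x$, each contributes on a set of $t$ of measure at most $2\delta_jK_j=\eta/5$. So $\rho(x,\cdot)$ has a zero in the interval. It is Lipschitz there, so the integral diverges.

Call a lattice $\Gamma$ *compatible at level* $\tau\in\mathbb Z$ if
$$E_{\tau-2}+\Gamma=\mathbb R^d\qquad\text{and}\qquad\Gamma\subset\Lambda_j\ \text{ for all }j<\tau .$$
Then $\mu_\Gamma(x)=\min_{\gamma\in\Gamma}r(x+\gamma)$ is continuous, $\Gamma$-periodic, and at most $\tau-2$. From (6) we get:

**(P3)** $\rho(x+\gamma,t)=\rho(x,t)$ for $\gamma\in\Gamma$ and $t\le\tau-1$.

For compatible $\Gamma$ define
$$W_\Gamma(x)=\exp\Big(-\int_{\mu_\Gamma(x)}^{r(x)}\rho(x,t)^{-q}\,dt\Big),\qquad F_\Gamma(x)=\frac{W_\Gamma(x)}{\big(\sum_{\gamma\in\Gamma}W_\Gamma(x+\gamma)^2\big)^{1/2}}.\tag{7}$$
An integral with equal limits, finite or not, is zero. Thus $W_\Gamma=1$ at each lowest point of a coset. By (P2), $W_\Gamma$ vanishes outside the compact set
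$$X_{\Gamma,\eta}=\{x:r(x)\le\mu_\Gamma(x)+\eta\}\subset E_{\tau-1}.$$
So the denominator in (7) is finite and at least 1. The function $F_\Gamma$ is even, takes values in $[0,1]$, is supported in $X_{\Gamma,\eta}$, and satisfies
$$\sum_{\gamma\in\Gamma}F_\Gamma(x+\gamma)^2=1.\tag{8}$$

**Lemma 6 (smoothness).** $F_\Gamma\in\mathcal G^{1/\kappa}(\mathbb R^d)$, and $F_\Gamma=1$ near 0.

*Proof.* Write $\mu=\mu_\Gamma$. For $x$ near 0 we have $r(x+\gamma)>r(x)+1$ for all $\gamma\in\Gamma\setminus\{0\}$. So $F_\Gamma=1$ near 0, and $F_\Gamma=0$ near every other point of $\Gamma$.

Let $x_0\notin\Gamma$ and $\mu_0=\mu(x_0)$. By (P1) and (P3), $\rho(x_0,\mu_0)\ge1$. Choose $a>0$ and a bounded open neighbourhood $O$ of $x_0$, disjoint from $\Gamma$, such that $\rho\ge\frac12$ on $O\times[\mu_0-a,\mu_0+a]$ and $|\mu-\mu_0|<a$ on $O$. Put $s=\mu_0-a$ and
$$U_\gamma(x)=\exp\Big(-\int_s^{r(x+\gamma)}\rho(x,t)^{-q}\,dt\Big),\qquad x\in O,\ \gamma\in\Gamma .$$
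The function $\ell(x)=r(x+\gamma)-s$ is positive and $\mathcal G^\sigma$ on $O$. Lemma 5, applied to $f(x,v)=\ell(x)^{-1/q}\rho(x,s+v\ell(x))$, shows that $U_\gamma\in\mathcal G^{1/\kappa}(O)$.

We claim that
$$U_\gamma(x)=\exp\Big(-\int_s^{\mu(x)}\rho(x,t)^{-q}\,dt\Big)\,W_\Gamma(x+\gamma).$$
If $r(x+\gamma)\le\mu(x)+\eta$, this follows from (P3). Otherwise both sides vanish by (P2).

The first factor on the right is positive and independent of $\gamma$. Hence $F_\Gamma=U_0/(\sum_\gamma U_\gamma^2)^{1/2}$ on $O$. The sum is positive, and only finitely many of its terms are not identically zero on $O$. ∎

**Lemma 7 (nesting).** Let $\Gamma'\subset\Gamma$ be compatible lattices, at any levels. Then $F_\Gamma=HF_{\Gamma'}$ for an even, nonnegative, $\Gamma'$-periodic function $H\in\mathcal G^{1/\kappa}$, and
$$H(x)^2=\sum_{\gamma\in\Gamma'}F_\Gamma(x+\gamma)^2.\tag{9}$$

*Proof.* We have $\mu_\Gamma\le\mu_{\Gamma'}\le r$. Splitting the integral in (7) gives
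$$W_\Gamma(x)=\exp\Big(-\int_{\mu_\Gamma(x)}^{\mu_{\Gamma'}(x)}\rho(x,t)^{-q}\,dt\Big)\,W_{\Gamma'}(x).$$
The first factor is $\Gamma'$-periodic, by (P3) for $\Gamma'$. So are the denominators of $F_\Gamma$ and $F_{\Gamma'}$. Thus $F_\Gamma=HF_{\Gamma'}$ with $H$ finite and $\Gamma'$-periodic. Now (8) for $\Gamma'$ gives (9), and also
$$H(x)=\sum_{\gamma\in\Gamma'}F_\Gamma(x+\gamma)F_{\Gamma'}(x+\gamma).$$
This locally finite sum shows the remaining properties. ∎

For the wavelets we use a Householder reflection, a standard device in matrix extension; see Jia and Shen [8]. Let $\Delta=[\Gamma:\Gamma']$. Let $Y\ni0$ be a set of representatives of $(\Gamma')^*/\Gamma^*$, where the star denotes the dual lattice. Put $H_0=H$ and define
$$a_y(x)=\Delta^{-1/2}\sum_{\gamma\in\Gamma/\Gamma'}H(x+\gamma)\,e(y\cdot(x+\gamma))\qquad(y\in Y),$$
$$H_y(x)=\Delta^{-1/2}e(-y\cdot x)-\overline{a_y(x)}\,\frac{H(x)+\Delta^{-1/2}}{1+a_0(x)}\qquad(y\ne0).\tag{10}$$
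Set $\Psi_y=H_yF_{\Gamma'}$, so that $\Psi_0=F_\Gamma$.

**Lemma 8 (wavelets).** The matrix $(H_y(x+\gamma))_{\gamma\in\Gamma/\Gamma',\,y\in Y}$ is unitary for every $x$. The $\Psi_y$ are compactly supported $\mathcal G^{1/\kappa}$ functions with $\Psi_y(-x)=\overline{\Psi_y(x)}$ and
$$\sum_{\gamma\in\Gamma}\Psi_y(x+\gamma)\overline{\Psi_{y'}(x+\gamma)}=\delta_{y,y'}.\tag{11}$$
For $y\neq0$, $\Psi_y$ vanishes near 0.

*Proof.* Since $H\ge0$, we have $a_0\ge0$. So each $H_y$ is $\mathcal G^{1/\kappa}$ and $\Gamma'$-periodic. The symmetry of $\Psi_y$ holds because $H$ and $F_{\Gamma'}$ are real and even.

By (8) and (9), $\mathbf h=(H(x+\gamma))_{\gamma\in\Gamma/\Gamma'}$ is a unit vector. The matrix $\mathbf U=(\Delta^{-1/2}e(-y\cdot(x+\gamma)))_{\gamma,y}$ is unitary, and $\mathbf a=(a_y(x))_y=\mathbf U^*\mathbf h$. Let $\mathbf e_0$ be the coordinate vector for $y=0$. Since $|\mathbf a+\mathbf e_0|^2=2(1+a_0)$, the matrix
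$$\mathbf B=I-\frac{(\mathbf a+\mathbf e_0)(\mathbf a+\mathbf e_0)^*}{1+a_0}$$
is unitary and sends $\mathbf e_0$ to $-\mathbf a$. Column 0 of $\mathbf{UB}$ is $-\mathbf h$. Because the $a_y$ are $\Gamma$-periodic, column $y\ne0$ is $(H_y(x+\gamma))_\gamma$. This proves unitarity, and (11) follows from (8) for $\Gamma'$.

Near 0 we have $H=1$, so unitarity forces $H_y=0$ there for $y\ne0$. ∎

**Lemma 9 (locality).** Fix $\eta$, and let $\Gamma$ be compatible at level $\tau$.

(i) $F_\Gamma$ is determined by $\Gamma$, the sets $E_t$ with $t\le\tau+1$, and the $\Lambda_j$ with $j<\tau$.

(ii) Suppose that $T$ is a positive integer and that no two distinct points of $E_{\tau-T}$ are congruent modulo $\Gamma$. Then $F_\Gamma$ and $X_{\Gamma,\eta}$ are determined by $\Gamma$, the $E_t$ with $\tau-T-2\le t\le\tau+1$, and the $\Lambda_j$ with $\tau-T-2<j<\tau$.

*Proof.* (i) Since $W_\Gamma=0$ outside $E_{\tau-1}$, only the values $\rho(x,t)$ with $t\le\tau-1$ are needed. By (6) these involve only $j\le\tau-1$, and the restriction of $r$ to $E_{j+2}\subset E_{\tau+1}$.

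(ii) Suppose that a coset of $\Gamma$ contains a point $x\in E_{\tau-T-1}$. Its other points have height greater than $\tau-T\ge r(x)+\eta$. So the coset meets $X_{\Gamma,\eta}$ only in $x$, and $F_\Gamma(x)=1$.

On every other coset $\mu_\Gamma>\tau-T-1$, so only $\tau-T-1<t\le\tau-1$ is needed. For these $t$, formula (6) involves only the stated data. ∎

The construction commutes with invertible linear changes of the variable $x$. It is also unchanged if one integer is added to $r$, to $\tau$, and to all indices $j$.

## 4. Proof of Theorem 1

Choose a nondecreasing $\theta\in\mathcal G^\sigma(\mathbb R)$ that is 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. Put
$$R(t)=\exp(t)\Big(1+9\sqrt d\sum_{k\ge0}\|M_k\|\,\theta(t-4k+3)\Big).$$
The sum is locally finite, $R'>0$, and $R$ maps $\mathbb R$ onto $(0,\infty)$. Take
$$r(x)=R^{-1}(|x|),\qquad\Lambda_j=\Gamma_{\max(0,\lfloor j/4\rfloor)},\qquad\eta=1 .$$
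Since $R(4n-2)\ge\sqrt d\,\|M_n\|$, the ball $E_{4n-2}$ contains $M_n^\top[0,1]^d$. Hence $\Gamma_n$ is compatible at level $4n$. Define
$$b_n(\xi)=F_{\Gamma_n}(M_n^\top\xi).\tag{12}$$
For $t\le4n+1$, the terms of $R(t)$ with $k>n$ vanish. By Lemma 9(i), $b_n$ depends only on $M_0,\dots,M_n$.

The rest of the proof uses only (12) and the compatibility of all $\Gamma_n$.

**(a) and (b).** The properties of $b_n$ and $g_n$ follow from (8) and Lemmas 6 and 7.

Apply Lemma 8 to $\Gamma_{n+1}\subset\Gamma_n$, with $Y=M_{n+1}^{-1}(\mathbb Z^d\cap J_{n+1}[0,1)^d)$. Let the $w_{n,i}$ be the functions $\Psi_y(M_n^\top\cdot)$, $y\ne0$. For $y=M_{n+1}^{-1}z$ and $x=M_n^\top\xi$ we have $y\cdot x=z\cdot J_{n+1}^{-\top}\xi$. So in the variable $\xi$, formula (10) involves only $b_n$, $b_{n+1}$ and $J_{n+1}$.

The functions $\varphi_n,\psi_{n,i}$ have Fourier coefficients $m_n^{-1/2}\Psi_y(k)$, so they are real. They and their $\mathcal P_n$-translates lie in $V_{n+1}$, because $H_y$ is $\Gamma_{n+1}$-periodic. For $v\in\mathcal P_n$, summing (11) over $\mathbb Z^d/\Gamma_n$ gives
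$$\frac1{m_n}\sum_{k\in\mathbb Z^d}\Psi_y(k)\overline{\Psi_{y'}(k)}\,e(-k\cdot v)=\delta_{y,y'}\,\delta_{v,0}.$$
So these translates are orthonormal. There are $|\det J_{n+1}|\,m_n=m_{n+1}$ of them, so they form a basis of $V_{n+1}$.

**(c).** Suppose that $\bigcap\Gamma_n=\{0\}$. Then each bounded set contains no nonzero point of $\Gamma_n$ once $n$ is large. Given $k\in\mathbb Z^d\setminus\{0\}$, for large $n$ the point $k$ is the only point of $k+\Gamma_n$ in $E_{r(k)+1}$. So $F_{\Gamma_n}(k)=1$, and this also holds for $k=0$. By (8), $F_{\Gamma_n}$ then vanishes on the rest of the coset, so $e(k\cdot u)\in V_n$. Hence $\bigcup V_n$ contains all trigonometric polynomials.

Conversely, let $0\ne\gamma\in\bigcap\Gamma_n$. The continuous surjection $f\mapsto(\hat f(0),\hat f(\gamma))\in\mathbb C^2$ is invariant under all $\mathcal P_n$-translations. For any choice of scaling functions, the image of each $V_n$ therefore has dimension at most one. The same holds for an increasing union, which cannot be dense. ∎

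## 5. Proofs of Theorem 2 and Corollary 3

### An adapted gauge

Put $J_k=2I$ for $k\le0$ and $M_k=2^kM_0$ for $k<0$. By (1) and the finiteness of $\mathcal J$,
$$C^{-1}2^{l/N}|M_kv|\le|M_{k+l}v|\le C^l|M_kv|\qquad(k\in\mathbb Z,\ l\ge0,\ v\in\mathbb R^d),\tag{13}$$
with $C$ depending only on $\mathcal J$ and $N$. After adding $2I$ to $\mathcal J$ and enlarging $N$, we may assume (1) for all $n\in\mathbb Z$.

Let $Q_k=M_k^\top M_k$. Then $Q_k\ge4Q_{k-N}$ as quadratic forms. Define
$$\omega(t)=\int_{t-N}^th(v)\,dv,\qquad S(t)=\sum_{k\in\mathbb Z}\omega(t-k)\,Q_k .$$
Only indices with $t-N-1<k<t+1$ contribute, and
$$S'(t)=\sum_kh(t-k)\,(Q_k-Q_{k-N})>0 .$$
We have $0\le\omega\le2$, and $\omega\ge\frac12$ on $[0,1]$. With (13), this gives $\frac12Q_{\lfloor t\rfloor}\le S(t)\le C'Q_{\lfloor t\rfloor}$. Hence there are positive numbers $\alpha(l),\beta(l)$, depending only on $l$, $\mathcal J$ and $N$, such that
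$$\alpha(l)Q_n\le S(n+l)\le\beta(l)Q_n\quad(n,l\in\mathbb Z),\qquad\lim_{l\to\infty}\alpha(l)=\infty,\quad\lim_{l\to-\infty}\beta(l)=0 .$$

We will choose $c_0>0$ and integers $s$, $T\ge1$ and $\nu\ge0$, with
$$c_0\,\alpha(s-2)\ge d,\qquad c_0\,\beta(s-T)\le\tfrac19.\tag{14}$$
For $x\ne0$, let $r(x)$ be the solution $t$ of
$$x^\top S(t+s)^{-1}x=c_0 .$$
The left side decreases from $\infty$ to 0 and has negative derivative. By the implicit function theorem, $r$ is a gauge. Its sublevel sets are the ellipsoids $E_t=\{x:x^\top S(t+s)^{-1}x\le c_0\}$.

Let $D_0=\prod_{J\in\mathcal J}|\det J|$ and $\Lambda_j=D_0^{-\nu}\Gamma_{j+\nu}$. The index of $\Gamma_{j+\nu}$ in $\Gamma_j$ divides $D_0^\nu$, so $\Gamma_j\subset\Lambda_j$. By (14),
$$E_{n-2}\supset M_n^\top\{|\xi|\le\sqrt d\},\qquad E_{n-T}\subset M_n^\top\{|\xi|\le\tfrac13\}.$$
Thus $\Gamma_n$ is compatible at level $n$, and Lemma 9(ii) applies.

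Define $b_n$ by (12). Section 4 gives (a) and (b). It also gives density, because $\|M_n^{-1}\|\to0$ implies $\bigcap\Gamma_n=\{0\}$.

### Finitely many profiles

Change variables by $x=M_n^\top\xi$, and subtract $n$ from all heights and indices. Then $M_k$ is replaced by $M_kM_n^{-1}$ in both $Q_k$ and $\Gamma_k$. By Lemma 9(ii), the profile $b_n$ and the set $M_n^{-\top}X_{\Gamma_n,\eta}$ depend only on $\eta$ and the matrices $M_{n+l}M_n^{-1}$ with
$$s-T-N-3<l<s+2\qquad\text{or}\qquad\nu-T-2<l<\nu.\tag{15}$$

*First rule.* Choose $c_0$ with $c_0\beta(N+3)\le\frac19$. Then choose $s>N+3$ with $c_0\alpha(s-2)\ge d$. Put $T=s-N-3$ and $\nu=T+2$. Then (14) holds. Every $l$ in (15) is positive, and $M_{n+l}M_n^{-1}=J_{n+l}\cdots J_{n+1}$.

*Second rule.* Put $s=-1$ and $\nu=0$. Choose first $c_0$ and then $T$ so large that (14) holds. Every $l$ in (15) is at most 0, and $M_{n+l}M_n^{-1}=(J_n\cdots J_{n+l+1})^{-1}$.

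In each case $b_n$ is determined by a word of the stated form, whose length $L$ depends only on $\mathcal J$ and $N$. So for fixed $\eta$, only finitely many scaling profiles occur over all levels, sequences and $M_0$. By (b), the same holds for the wavelet profiles.

### Proof of (f), and the choice of $\eta$

Let $\gamma\ne0$. If $r(x)=r(x+\gamma)=t$, then $[x,x+\gamma]$ is the whole chord cut by $E_t$ from the line $x+\mathbb R\gamma$. The chords on a fixed line are nested, so two chords of equal length coincide. Each line parallel to $\gamma$ therefore contains at most one such $x$. By Fubini's theorem, $\{x:r(x)=r(x+\gamma)\}$ is a null set.

It follows that the $\Gamma_n$-translates of $\{r=\mu_{\Gamma_n}\}$ tile $\mathbb R^d$ up to null sets, so this set has measure $m_n$. As $\eta\downarrow0$, the compact sets $M_n^{-\top}X_{\Gamma_n,\eta}$ therefore decrease to a set of measure 1. There are only finitely many words. So we can fix $\eta$ such that all these sets have measure less than $1+\varepsilon/2$.

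For such a set $X$,
$$\#(X\cap M_n^{-\top}\mathbb Z^d)\le m_n\,\big|X+M_n^{-\top}[0,1)^d\big| .$$
Since $X$ is compact and $\|M_n^{-1}\|\to0$, the right side is at most $(1+\varepsilon)m_n$ for large $n$.

### Proof of (d) and (e)

Let $b$ be one of the finitely many scaling or wavelet profiles. Its inverse Fourier transform satisfies $|\check b(v)|\le C\exp(-2c|v|^\kappa)$. Poisson summation gives
$$[b]_n(u)=m_n^{1/2}\sum_{l\in\mathbb Z^d}\check b\big(M_n(u+l)\big).$$
The $M_nl$ are distinct integer points, and $\sup_v\sum_{z\in\mathbb Z^d}\exp(-c|v+z|^\kappa)<\infty$. This proves (d).

The same formula gives
$$\|[b]_n\|_1\le Cm_n^{-1/2},\qquad\sum_{v\in\mathcal P_n}|[b]_n(u-v)|\le m_n^{1/2}\sum_{z\in\mathbb Z^d}|\check b(M_nu+z)|\le Cm_n^{1/2}.$$
Consider the orthogonal projection onto the span of any subset of the translates of $\varphi_n$, or of one $\psi_{n,i}$. By these bounds, its kernel has uniformly bounded $L^1$ norm in each variable. So its norm on $L^p$, $1\le p\le\infty$, is uniformly bounded.

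Every partial sum operator of the wavelet system is a sum of at most $\max_{J\in\mathcal J}|\det J|$ such projections. The system is orthonormal and spans the trigonometric polynomials. It is therefore a Schauder basis of $C(\mathbb T^d)$ and of $L^p$ for $p<\infty$.

Finally, all the $b_n$ equal 1 on a common ball $\{|\xi|\le c\}$. So $P_nf_0=f_0$ for $f_0$ as in (e), and $f-P_nf=(I-P_n)(f-f_0)$. This proves Theorem 2. ∎

### Proof of Corollary 3

Since $A$ is expansive, $\|A^{-N}\|\le\frac12$ for some $N$. Apply the first rule to $J_n=A$ and $M_0=I$. All words are equal, so $b_n=b$ for all $n$. Thus $F_{\Gamma_0}=b$ and $F_{\Gamma_1}=b(A^{-\top}\cdot)$.

Let $\hat\varphi=b$. Let the $\hat\psi_i$ be the functions $\Psi_y$, $y\ne0$, of Lemma 8 for $\Gamma_1\subset\Gamma_0=\mathbb Z^d$. By (11), the integer translates of $\varphi$ and the $\psi_i$ together form an orthonormal system.

For $j\in\mathbb Z$, let $\mathcal V_j$ be the closed span of the functions $\varphi(A^j\cdot-k)$, $k\in\mathbb Z^d$. It consists of the $f$ with $\hat f=a\cdot b((A^\top)^{-j}\cdot)$, where $a$ is $(A^\top)^j\mathbb Z^d$-periodic and locally square integrable.

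By the unitarity in Lemma 8, the $\Gamma_1$-periodic functions are exactly the sums $\sum_yc_yH_y$ with $\mathbb Z^d$-periodic $c_y$, and this correspondence preserves local square integrability. Hence $\mathcal V_0\subset\mathcal V_1$, and the translates of the $\psi_i$ form an orthonormal basis of $\mathcal V_1\ominus\mathcal V_0$.

On a ball $B$ around 0 we have $b=1$, and by (8), $b=0$ on the other integer translates of $B$. So $\mathcal V_j$ contains every $f$ with $\hat f$ supported in $(A^\top)^jB$, and $\bigcup\mathcal V_j$ is dense. The sets $(A^\top)^j\operatorname{supp}b$ shrink to $\{0\}$ as $j\to-\infty$, so $\bigcap\mathcal V_j=\{0\}$. Therefore $L^2(\mathbb R^d)=\bigoplus_j(\mathcal V_{j+1}\ominus\mathcal V_j)$. ∎

## 6. Proof of Theorem 4

**(i)** Fix a sequence in $\Sigma$ and an MRA whose profiles are supported in $\{|\xi|\le R\}$. The frequency sets of the $V_n$ increase, and by density they exhaust $\mathbb Z^d$. So for $k\in\mathbb Z^d$ and $l\in\mathbb N$ we have $|M_n^{-\top}lk|\le R$ for all large $n$. Since $l$ is arbitrary, $M_n^{-1}\to0$.

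We finish with a standard compactness argument, as in [6]. Each sequence in $\Sigma$ has an initial block whose product has an inverse of norm at most $\frac12$. By compactness of $\Sigma$, these blocks can be taken of length at most some $n_0$. By shift-invariance, any block of length $N$ splits into at least $\lfloor N/n_0\rfloor$ such blocks and a remainder shorter than $n_0$. The inverse of its product has norm at most $C2^{-\lfloor N/n_0\rfloor}$. This gives (1) for large $N$.

**(ii)** Let $M_0=I$. The *$i$-block* consists of $i$ copies of $J_X$, then $J_X^+$, then $i-1$ copies of $J_X$. *Stage $i$* consists of $J_Y$ followed by $i$ copies of the $i$-block. Concatenate the stages $i=1,2,\dots$.

The inverse transposes of $J_X$, $J_X^+$ and $J_Y$ send $\xi$ to
$$(\xi_1/2,\ \xi_2),\qquad((\xi_1-\xi_2)/2,\ \xi_2),\qquad(\xi_1,\ \xi_2/2).$$
Each occurs infinitely often. So along every orbit $\xi_2\to0$, and then $\xi_1\to0$. Hence $M_n^{-\top}\to0$.

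If an $i$-block leads from level $n$ to level $n'$, then
$$M_{n'}^\top=M_n^\top P,\qquad P=\begin{pmatrix}4^i&2^i\\0&1\end{pmatrix}.$$
Every nonzero vector $(2^i(2^iz_1+z_2),\,z_2)$ of $P\mathbb Z^2$ has sup norm at least $2^i$. Indeed, either its first coordinate is a nonzero multiple of $2^i$, or $z_2=-2^iz_1\ne0$.

Suppose that profiles $b_n$ satisfy (2) and give nested spaces. Choose $i>8R^3$ with $2^i>2R$. Take $i$ so large that, at all levels $n$ of stage $i$, every point of $\mathbb R^2$ is within sup distance $1/(4R^2)$ of $M_n^{-\top}\mathbb Z^2$. Define
$$t_n=\max\{\xi_2:\ \xi\in M_n^{-\top}\mathbb Z^2,\ b_n(\xi)\ne0\}\in[-R,R].$$
The set is finite and nonempty by (2).

Consider an $i$-block from $n$ to $n'$, and let $M_n^{-\top}k$ attain $t_n$. Since $\varphi_n\in V_{n'}$, there is a number $a$ with
$$b_n\big(M_n^{-\top}(k+\gamma)\big)=a\,b_{n'}\big(M_{n'}^{-\top}(k+\gamma)\big)\qquad(\gamma\in\Gamma_{n'}).$$
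Taking $\gamma=0$ shows that $a\ne0$. For $\gamma\ne0$ the left side vanishes, because $M_n^{-\top}\gamma\in P\mathbb Z^2$ has sup norm greater than $2R$. Put $\xi'=M_{n'}^{-\top}k$. Then $b_{n'}(\xi'+z)=0$ for all $z\in\mathbb Z^2\setminus\{0\}$, so (2) gives $|b_{n'}(\xi')|\ge1/R$.

Since $P^{-1}$ preserves second coordinates, $\xi'_2=t_n$. Choose $\xi''\in M_{n'}^{-\top}\mathbb Z^2$ within $1/(4R^2)$ of $\xi'+(0,1/(2R^2))$. The Lipschitz bound gives
$$|b_{n'}(\xi'')|\ge\frac1R-\frac3{4R}>0 .$$
Hence $t_{n'}\ge t_n+1/(4R^2)$. The $i$ blocks of stage $i$ together increase $t_n$ by at least $i/(4R^2)>2R$. This contradicts $t_n\in[-R,R]$. ∎
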